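\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sg}{\mathsf g}
\newcommand{\sd}{\mathsf d}
\newcommand{\se}{\mathsf e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Large deviations and fluctuations around the fluid limit\\ of the frozen Erd\H{o}s--R\'enyi random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the frozen Erd\H{o}s--R\'enyi random graph, a component freezes when it acquires a cycle, edges between frozen vertices are refused, and an edge between a tree and a frozen component is accepted with probability $p$. Haas and Viau found the fluid limit of the numbers of frozen vertices and discarded edges for $p\in(0,1]$, and conjectured it for $p=0$. We prove, for every $p\in[0,1]$, a full sample path large deviation principle for this pair, with an explicit rate function. It implies the fluid limit, including the conjectured case, uniformly over all times and all $p$ and with exponentially small error probability. We also solve the variational problem for the rate at a given time and, for $p>0$, prove a functional central limit theorem with explicit covariance in the supercritical phase. The starting point is a product formula for the law of the trajectory.
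\end{abstract}

\tableofcontents

\section{Introduction and main results}

The frozen Erd\H{o}s--R\'enyi graph, introduced by Contat and Curien \cite{CC}, is a graph process on $\{1,\dots,n\}$ with a parameter $p\in[0,1]$, whose components are trees and unicycles. The vertices of the unicycles are called \emph{frozen} and form the \emph{gel}. We use the conventions of Haas and Viau \cite{HV}. The graph starts without edges. At each step one of the $\binom n2$ pairs of vertices is drawn uniformly, independently of the past.
\begin{itemize}
\item If neither vertex is frozen, the edge is added. It either merges two trees or closes a cycle (possibly a double edge) in one tree, which then freezes.
\item If exactly one vertex is frozen, the edge is added with probability $p$, which freezes the tree of the other vertex. Otherwise it is discarded.
\item If both vertices are frozen, the edge is discarded.
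\end{itemize}

\noindent\textbf{Notation.} After $m$ steps, $G(m)$ is the size of the gel and $D(m)$ the number of discarded edges. The trees form a forest with $V=n-G$ vertices, $E=m-G-D$ edges and $K=V-E$ components. Given the past, an edge is discarded with probability
\[
q_n(G)=\frac{G(G-1)+2(1-p)G(n-G)}{n(n-1)}=q(G/n)+O(1/n),\qquad q(x):=x^2+2(1-p)x(1-x).
\]
The function $q$ is increasing on $[0,1]$. Let $g_p$ vanish on $[0,1/2]$ and be, on $[1/2,\infty)$, the inverse of
\[
f_p(x)=\frac12\sum_{j\ge0}\frac{x^j}{1+pj},\qquad 0\le x<1,
\]
and set $d_p(t)=t-g_p(t)-t(1-g_p(t))^2$.

\medskip
The main theorem of \cite{HV} (Theorem 1.2 there) says that, for fixed $p\in(0,1]$, the process $(G,D)(\lfloor nt\rfloor)/n$ converges in probability to $(g_p,d_p)(t)$, uniformly on compact sets. The function $g_p$ was predicted by Krapivsky \cite{Kr}. The proof in \cite{HV} uses that the forest is strictly subcritical after time $1/2$. This fails for $p=0$, and the fluid limit
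\[
g_0(t)=1-\frac1{2t},\qquad d_0(t)=t-1+\frac1{4t},\qquad t\ge1/2,
\]
is left open in \cite[Section 7]{HV}. The critical window is studied in \cite{CC,Vi}.

For $p=1$ the forest is that of the classical random graph, where more is known. Large deviations of component sizes at a given time were obtained by O'Connell \cite{OC}, Puhalskii \cite{Pu} and Andreis, K\"onig and Patterson \cite{AKP}; see also \cite{SS} for pathwise bounds in gelling coagulation models. For the Gaussian fluctuations of the giant component see Pittel \cite{Pi}, and \cite{EFL,CLL,BBS} for functional versions. We are not aware of large deviation principles, or of Gaussian limits at fixed times $t>1/2$, in the literature for $p<1$. These are the subject of this paper.

\subsection{Large deviations of the gel}

Fix $T>0$. Let $\mathcal X_T$ be the set of pairs $(\sg,\sd)$ of non-negative non-decreasing functions on $[0,T]$ such that $\sg$ is right-continuous, $\sd$ is $1$-Lipschitz, and $\sg(t)\le t-\sd(t)\le1$ for all $t$. We write $\se(t)=t-\sg(t)-\sd(t)$. Convergence in $\mathcal X_T$ means uniform convergence of $\sd$, together with convergence of $\sg$ at $T$ and at the continuity points of the limit. This space is compact and metrizable. Let $X_n\in\mathcal X_T$ have first coordinate $G(\lfloor nt\rfloor)/n$ and second coordinate $D(nt)/n$, where $D$ is interpolated linearly.

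\begin{definition}\label{def:rate}
For $w\in[0,\infty)^3$, $a\ge0$, $\delta\in[0,1]$ and $0\le b\le a\wedge(1-\delta)$, let
\begin{gather*}
F(w;a,\delta,b)=\delta\ln\frac{\delta}{w_1}+(1-\delta-b)\ln\frac{1-\delta-b}{w_2}+b\ln\frac b{w_3}+\ell(a,b),\\
\ell(a,b)=b+(a-b)\ln\frac{a-b}a,\qquad L(w;a,\delta)=\min_bF(w;a,\delta,b),
\end{gather*}
where $x\ln(x/y)$ is $0$ if $x=0$ and $+\infty$ if $x>0=y$. For $0\le e\le v=1-g\le1$, let $w(g,e)=(q(g),2e,2pg)$ and
\[
\Lambda(g,e)=\begin{cases}v\ln v+e\ln(2e/v^2)-e&\text{if }2e\le v,\\ (v-e)\ln(2(v-e))-(v-e)&\text{if }2e\ge v.\end{cases}
\]
The \emph{rate function} is
\[
I_T(\sg,\sd)=\int_0^TL\big(w(\sg(t),\se(t));\sg'(t),\sd'(t)\big)\dd t+\Lambda(\sg(T),\se(T)),
\]
where $\sg'$ and $\sd'$ are the almost everywhere derivatives.
\end{definition}

\begin{theorem}\label{thm:ldp}
Let $p\in[0,1]$, and run the model on $n$ vertices with a parameter $p_n\to p$. Then $X_n$ satisfies the large deviation principle in $\mathcal X_T$ with speed $n$ and good rate function $I_T$: for every Borel set $\Gamma$,
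\[
-\inf_{\Gamma^\circ}I_T\le\liminf_n\frac1n\ln\PP(X_n\in\Gamma)\le\limsup_n\frac1n\ln\PP(X_n\in\Gamma)\le-\inf_{\overline\Gamma}I_T.
\]
The only zero of $I_T$ is $(g_p,d_p)$.
\end{theorem}

Paths with jumps can have finite cost, which explains the choice of topology. The following consequence contains \cite[Theorem 1.2]{HV} and its conjectured extension to $p=0$.

\begin{corollary}\label{cor:fluid}
For every $\varepsilon>0$ there are $c>0$ and $n_0$ such that, for all $n\ge n_0$ and all $p\in[0,1]$,
\[
\PP\Big(\sup_{m\ge0}\Big(\Big|\frac{G(m)}n-g_p\Big(\frac mn\Big)\Big|+\Big|\frac{D(m)}n-d_p\Big(\frac mn\Big)\Big|\Big)>\varepsilon\Big)\le\exp(-cn).
\]
\end{corollary}

\subsection{The rate at a given time}

By contraction, $X_n(T)$ satisfies a large deviation principle with rate
\[
J_T(g,d)=\inf\{I_T(\sg,\sd):\sg(T)=g,\ \sd(T)=d\}
\]
on the polygon where $g$, $d$ and $e:=T-g-d$ are non-negative and $g+e\le1$. For a continuous $\psi:[0,g]\to(0,\infty)$, set
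\[
R_\psi(x)=2\int_x^g\psi+2px\psi(x)+q(x),\qquad R^*_\psi=\max_{[0,g]}R_\psi .
\]
Let $\chi_\lambda(x)=1-x+\lambda x^{1/p-1}$ if $p>0$, and $\chi_\lambda(x)=1-x$ if $p=0$.

\begin{theorem}\label{thm:fixed}
Let $p\in[0,1]$. In the interior of the polygon,
\begin{equation}\label{eq:J}
J_T(g,d)=\Lambda(g,e)+g+e-e\ln(2T)+\max_\psi\Big\{\int_0^g\ln\psi+(g+d)\ln\frac{g+d}{TR^*_\psi}\Big\}.
\end{equation}
The maximum is attained in the three-parameter family
\begin{equation}\label{eq:family}
\psi(x)=\chi_\lambda\big((x\vee x_0)\wedge x_1\big),\qquad\lambda\in\mathbb R,\quad0\le x_0\le x_1\le g.
\end{equation}
At a boundary point, $J_T$ is the lower limit of its interior values.
\end{theorem}

\noindent\textbf{\emph{Remarks.}} 1) The proof constructs an optimal trajectory, whose shape depends on $p$. If $d$ is small enough in terms of $g$, its gel is born by a macroscopic jump when $1/2<p<1$, ends with a macroscopic jump when $p<1/2$, and is continuous when $p\in\{1/2,1\}$.

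2) For $p=0$ the maximizer constructed is $\psi(x)=(1-x)\vee u$, with $u=1+d-\sqrt{d^2+2d}$.

\subsection{Gaussian fluctuations}

Let $p\in(0,1]$, and write $g=g_p(t)$, $v=1-g$. Let $(Y_t,Z_t)_{t\ge1/2}$ be the continuous centered Gaussian process with independent increments such that
\begin{equation}\label{eq:cov}
\Var Y_t=\frac t{v^2}-t,\qquad\Cov(Y_t,Z_t)=\frac{tg^{1/p}}{v^2},\qquad\Var Z_t=\frac{tg^{2/p}}{v^2}+\int_0^g\frac{x^{2/p-2}\dd x}{4p^2(1-x)^2}.
\end{equation}

\begin{theorem}\label{thm:clt}
Let $p\in(0,1]$ and $1/2<t_0<T$. In the Skorokhod space on $[t_0,T]$,
\[
\sqrt n\,\big(X_n-(g_p,d_p)\big)\ \overset{(\mathrm d)}\longrightarrow\ (\mathcal G,\mathcal D),
\]
where $\mathcal G_t=g_p'(t)\,(Y_t-g^{-1/p}Z_t)$ and $\mathcal D_t=-(1-2tv)\mathcal G_t-v^2Y_t$. In particular, for $1/2<s\le t$,
\[
\Cov(\mathcal G_s,\mathcal G_t)=g_p'(s)g_p'(t)\bigg(\big(g_p(s)g_p(t)\big)^{-1/p}\int_0^{g_p(s)}\frac{x^{2/p-2}\dd x}{4p^2(1-x)^2}-s\bigg).
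\]
\end{theorem}

For $p=1$ this gives $\Var\mathcal G_t=gv(1-4tgv)/(1-2tv)^2$, the variance found in \cite{Pi} for the giant component when the number of edges is fixed.

\medskip
\noindent\textbf{A word on the proofs.} The transition probabilities of $(G,D)$ involve ratios of numbers of forests, which are singular at criticality. Along a trajectory these ratios telescope. What remains is a product of elementary weights and a single forest count at the final time. The weights are not singular at criticality, so the large deviations follow from the classical method of types. The variational problem is solved by a verification argument, as in the calculus of variations. For the fluctuations, the difficulty is to cross the critical window with an error small compared with $\sqrt n$. We do so by projecting the martingale associated with the number of trees onto the filtration of the gel.

\subsection{Organization of the paper}

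Section \ref{sec:forests} establishes the product formula. Section \ref{sec:rate} is deterministic and studies $I_T$. Section \ref{sec:ldp} proves Theorem \ref{thm:ldp}, Corollary \ref{cor:fluid} and Theorem \ref{thm:fixed}. Section \ref{sec:poisson} treats the critical window in continuous time, and Section \ref{sec:clt} proves Theorem \ref{thm:clt}.

\section{Random forests and the law of the trajectory}\label{sec:forests}

\subsection{Background on uniform random forests}

Let $W(V,E)$ be the number of forests with $V$ labelled vertices and $E$ edges, with $W(0,0)=1$, and let $K=V-E$. The following results of Kolchin and Britikov \cite{Br} are recalled in \cite[Section 2.1]{HV}. First,
\[
W(V,E)=\frac{V!}{K!}[x^V]\,\mathsf T(x)^K,\qquad\mathsf T(x)=\sum_{k\ge1}\frac{k^{k-2}}{k!}x^k,\qquad\mathsf T(\mathrm e^{-1})=\frac12 .
\]
For any $\theta\in(0,1]$, the tree sizes of a uniform forest, in random order, are $K$ independent variables conditioned to have sum $V$, with law $\mu_\theta(k)\propto k^{k-2}(\theta\mathrm e^{-\theta})^k/k!$. This law has mean $2/(2-\theta)$, and its size-biased version is the Borel law
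\[
B_\theta(k)=(k\theta)^{k-1}\mathrm e^{-k\theta}/k!,
\]
with mean $1/(1-\theta)$ and variance $\theta/(1-\theta)^3$. Second, let $V\to\infty$ with $K\ge1$, and put $\omega=(2E-V)/V^{2/3}$. There is a positive continuous function $\mathfrak p$ on $\mathbb R$ such that
\begin{equation}\label{eq:Brit}
W(V,E)\sim\begin{cases}
\dfrac{(V^2/2)^E}{E!}\,(1-2E/V)^{1/2}&\text{if }\omega\to-\infty,\\[8pt]
\dfrac{V^V}{2^KK!}\,V^{-1/6}\,\mathfrak p(\omega)&\text{if $\omega$ is bounded},\\[8pt]
\dfrac{V^V}{2^KK!}\,\dfrac{2K}{V^2}\,(2E/V-1)^{-5/2}&\text{if }\omega\to+\infty.
\end{cases}
\end{equation}
Counting all graphs, and evaluating $\mathsf T$ at $\mathrm e^{-1}$, also give
\begin{equation}\label{eq:crude}
W(V,E)\le\frac{(V^2/2)^E}{E!},\qquad W(V,E)\le\frac{V!\,\mathrm e^V}{2^KK!}.
\end{equation}

\subsection{A product formula}

Each step is a \emph{discard}, a \emph{merge} ($E$ increases by $1$), or a \emph{freeze of size} $k\ge1$ ($G$ increases by $k$ and $E$ decreases by $k-1$). The \emph{record} of the first $M$ steps is the word listing their types and sizes. A word is \emph{admissible} if along it $E\ge0$ and $G+E\le n$. Give step $m$ the weight
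\begin{equation}\label{eq:weights}
\pi_m=\begin{cases}q_n(G(m-1))&\text{for a discard},\\ 2E(m)/n&\text{for a merge},\\ B_1(k)\,\big(k-1+2pG(m-1)\big)/n&\text{for a freeze of size }k.\end{cases}
\end{equation}
The next result is a quantitative form of the free forest property of \cite{CC}. It is the telescoped version of the transitions in \cite[Proposition 2.1]{HV}.

\begin{proposition}\label{prop:product}
An admissible word of length $M$ ending at $(G,E)$ is the record with probability
\[
H_n(G,E)\prod_{m=1}^M\pi_m,\qquad H_n(G,E)=\frac{n!\,\mathrm e^G\,W(V,E)}{V!\,(n-1)^{G+E}}.
\]
Given the record, the forest is uniform. Uniformly over the pairs with $W(V,E)>0$,
\begin{equation}\label{eq:H}
\ln H_n(G,E)=-n\Lambda(G/n,E/n)+o(n).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathsf f$ be a forest with $E$ edges on a subset of $V$ vertices. We show by induction on $M$ that the probability of seeing the word and ending with the forest $\mathsf f$ is $G!\,\mathrm e^G(n-1)^{-(G+E)}\prod\pi_m$. A final discard multiplies the probability by $\pi_M$. For a final merge, the previous forest is $\mathsf f$ minus one of its edges, so the factor is $E/\binom n2=\pi_M/(n-1)$. For a final freeze of size $k$, the previous forest is $\mathsf f$ together with a tree on $k$ of the $G$ other vertices, so the factor is
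\[
\binom Gk k^{k-2}\,\frac{k(k-1)+2pk(G-k)}{n(n-1)}=\frac{G!\,\mathrm e^k}{(G-k)!}\cdot\frac{\pi_M}{n-1}.
\]
This completes the induction. Summing over the $\binom nVW(V,E)$ choices of $\mathsf f$ gives the formula.

It suffices to check \eqref{eq:H} along sequences for which $V$ is bounded or one case of \eqref{eq:Brit} applies. It then follows from Stirling's formula. In the middle case we use that both expressions defining $\Lambda$ are continuous on $\{0\le e\le v\le1\}$ and agree when $2e=v$.
\end{proof}

\section{Properties of the rate function}\label{sec:rate}

\subsection{Approximation}

The function $\ell$ is continuous, non-negative, convex, homogeneous of degree one, and non-increasing in $a$. Hence:
\begin{itemize}
\item[(L1)] $L$ is jointly lower semicontinuous, and $-\ln(w_1+w_2+w_3)\le L\le-\ln(w_1\wedge w_2)$;
\item[(L2)] $L$ is convex in $(a,\delta)$ and non-increasing in $a$;
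\item[(L3)] if $\tilde w\ge cw$ coordinatewise with $c>0$, then $L(\tilde w;a,\delta)\le L(w;a,\delta)-\ln c$.
\end{itemize}
The bounds in (L1) come from Jensen's inequality and from the choice $b=0$.

Call a path \emph{regular} if, for some $t_0\in(0,T)$, it vanishes on $[0,t_0)$, it is continuous and piecewise affine on $[t_0,T]$ with $\sg>0$ and $\se>0$ there, and $\sd(T)>0$, $\sg(T)+\se(T)<1$.

\begin{lemma}\label{lem:approx}
Every $x\in\mathcal X_T$ is a limit of regular paths $x_j$ with $\limsup_j I_T(x_j)\le I_T(x)$.
\end{lemma}

\begin{proof}
Let $x=(\sg,\sd)$, $\eta\in(0,1)$, $c=1-\eta$, $h=\eta(T\wedge1)/3$ and $t_0=2h$. Define $(\tilde\sg,\tilde\sd)$ to be $(0,0)$ on $[0,t_0)$, to be $(h,t-t_0)$ on $[t_0,\eta T]$, and
\[
(\tilde\sg,\tilde\sd)(\eta T+cs)=\big(h+c\,\sg(s),\ \eta T-t_0+c\,\sd(s)\big),\qquad0\le s\le T.
\]
Then $\tilde\se(\eta T+cs)=h+c\,\se(s)$. So $\tilde\sg,\tilde\se\ge h$ on $[t_0,T]$, and $\tilde\sg+\tilde\se\le2h+c<1$. The integral of $L$ over $[0,\eta T]$ is $O(\eta\ln(1/\eta))$. Since $w(h+cg,h+ce)\ge c^2w(g,e)$, (L3) bounds the remaining integral by $c$ times that of $x$, plus $O(\eta)$. These paths converge to $x$ as $\eta\to0$, and $\Lambda$ is continuous.

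Now fix $\eta$ and interpolate $(\tilde\sg,\tilde\sd)$ affinely along a partition of $[t_0,T]$ with mesh tending to $0$. This gives regular paths converging to $(\tilde\sg,\tilde\sd)$. By (L1), $L$ is uniformly bounded on $[t_0,T]$ along all these paths. Fix $\rho>0$. At most $1/\rho$ cells carry an increment of $\tilde\sg$ larger than $\rho$, and their contribution tends to $0$. On any other cell, once the mesh is below $\rho$, the vectors $w$ of both paths are within a factor $1+O(\rho)$ of their value at the left endpoint. Apply (L3), Jensen's inequality and (L2), noting that the integral of $\tilde\sg'$ is at most the increment of $\tilde\sg$. The interpolation raises the total cost of these cells by at most $O(\rho)$, and $\rho$ is arbitrary.
\end{proof}

\subsection{A family of lower bounds}

Fix a point $(g,d)$ of the polygon, with $e=T-g-d$ and $v=1-g$. For $c>0$ and a positive continuous $\psi$ on $[0,g]$, let
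\[
\Phi(\psi,c)=\Lambda(g,e)+g+e-e\ln\frac{2e}c+\int_0^g\ln\psi-T\ln(c+R^*_\psi).
\]
We shall use the notation
\begin{equation}\label{eq:A}
A(x)=c+2\int_x^g\psi,\qquad z=c+R^*_\psi=\max_{x\le g}\big(q(x)+A(x)+2px\psi(x)\big).
\end{equation}

\begin{lemma}\label{lem:test}
We have $J_T(g,d)\ge\Phi(\psi,c)$.
\end{lemma}

\begin{proof}
If $\psi$ is extended by a constant to $[0,1]$, then $\Phi$ is continuous in $(g,d)$. By Lemma \ref{lem:approx}, it is therefore enough to bound the cost of a regular path ending at $(g,d)$. Put
\[
S(x,y)=x+y-y\ln\frac{2y}{A(x)}+\int_0^x\ln\psi,\qquad\theta(x,y)=\frac{2y\,\psi(x)}{A(x)}.
\]
Then $(\partial_x-\partial_y)S=1-\theta+\ln\theta\le0$. A jump of $\sg$ moves $(\sg,\se)$ in the direction $(1,-1)$, so it cannot increase $S(\sg,\se)$. Elsewhere, with $a=\sg'$ and $\delta=\sd'$,
\[
\frac{\mathrm d}{\mathrm dt}S(\sg,\se)=-(1-\delta)\ln\frac{2\se}{A(\sg)}+a(1-\theta+\ln\theta).
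\]
The inequality $x\ln(x/y)\ge x-y$ gives $\ell(a,b)\ge a(1-\theta)+(a-b)\ln\theta$. Hence, for every admissible $b$,
\begin{equation}\label{eq:calib}
F\big(w(\sg,\se);a,\delta,b\big)-\frac{\mathrm dS}{\mathrm dt}\ \ge\ \delta\ln\frac{\delta}{q(\sg)}+(1-\delta-b)\ln\frac{1-\delta-b}{A(\sg)}+b\ln\frac b{2p\sg\,\psi(\sg)}\ \ge\ -\ln z,
\end{equation}
by Jensen's inequality and \eqref{eq:A}. Integrating, $I_T\ge\Lambda(g,e)+S(g,e)-T\ln z=\Phi(\psi,c)$.
\end{proof}

Note that both inequalities in \eqref{eq:calib} are equalities when
\begin{equation}\label{eq:equality}
(\delta,\,1-\delta-b,\,b)=\big(q(\sg),\,A(\sg),\,2p\sg\,\psi(\sg)\big)/z\qquad\text{and}\qquad b=a(1-\theta).
\end{equation}

\begin{proposition}\label{prop:zero}
If $J_T(g,d)=0$, then $(g,d)=(g_p(T),d_p(T))$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:test}, $\Phi(\psi,c)\le0$ for all $\psi$ and $c$. Suppose that $g=1$, so that $e=0$. For $\psi=1-x+\eta$ we have $R^*_\psi\le1+2\eta$, and letting $c\to0$ gives $\eta\ln(1/\eta)\le O(\eta)$ as $\eta\downarrow0$. This is false, so $g<1$.

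For $\psi_0=1-x$ we have $R_{\psi_0}\equiv1-v^2$. Let $\Lambda_0$ be the first expression in the definition of $\Lambda$. Then
\[
\Phi(\psi_0,c)=(\Lambda-\Lambda_0)(g,e)+e\ln(c/v^2)-T\ln(c+1-v^2).
\]
For $v/2<e<v$, the $e$-derivative of $\Lambda-\Lambda_0$ is $\ln\big(v^2/(4e(v-e))\big)>0$. Taking $c=v^2$ therefore forces $2e\le v$ and $\Phi(\psi_0,v^2)=0$. Thus $(\psi_0,v^2)$ maximizes $\Phi$, and differentiating in $c$ gives $e=Tv^2$. In particular $2Tv\le1$, and it only remains to show $g=g_p(T)$. If $g=0$, then $T\le1/2$ and we are done.

If $g>0$, take $r\ge1$ with $pr\le1$, and $\psi=1-x+\eta x^{r-1}$. Then
\[
R_\psi(x)=1-v^2+2\eta g^r/r-2\eta(1/r-p)x^r .
\]
So $R_\psi^*=1-v^2+2\eta g^r/r$ if $\eta\ge0$, and also for small $\eta<0$ if $r=1/p$. The corresponding derivative of $\Phi(\psi,v^2)$ at $\eta=0$ is
\[
\int_0^g\frac{x^{r-1}}{1-x}\dd x-\frac{2Tg^r}r=\frac{2g^r}r\big(f_{1/r}(g)-T\big).
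\]
For $p>0$, the choice $r=1/p$ gives $f_p(g)=T$. For $p=0$ we get $f_{1/r}(g)\le T$ for all $r\ge1$, hence $f_0(g)=1/(2v)\le T$. The reverse inequality was obtained above.
\end{proof}

\subsection{Optimal trajectories}

Let $g\in(0,1)$. For a positive $\psi$ of the form \eqref{eq:family}, set $\sigma(x)=\int_0^1\mathrm du/\psi(xu^p)$. Then
\begin{equation}\label{eq:sigma}
\sigma+px\sigma'=\frac1\psi,\qquad\text{and if }p>0,\qquad px^{1+1/p}\sigma'(x)=\int_0^xy^{1/p}\,(1/\psi)'(y)\dd y .
\end{equation}
When $p=0$, we allow the terminal value $\sigma(g)$ to be increased arbitrarily. Call $(\psi,\sigma)$ \emph{extremal} if the following two conditions hold.
\begin{itemize}
\item The interval $[0,g]$ splits into finitely many intervals, inside each of which either $\sigma'>0$ or $\sigma'\equiv0$.
\item $R_\psi=R^*_\psi$ on the support of the measure $\mathrm d\sigma$, which includes an atom $\sigma(0)$ at $0$.
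\end{itemize}
For an extremal pair and any $c>0$, integrate $q+A+2px\psi=z$ against $\mathrm d\sigma$. Integration by parts and \eqref{eq:sigma} give
\begin{equation}\label{eq:ibp}
z\,\sigma(x)=A(x)\sigma(x)+2x+\int_{[0,x]}q\dd\sigma,\qquad0\le x\le g.
\end{equation}
In particular $d(\psi,\sigma):=\frac12\int_{[0,g]}q\dd\sigma=\frac12R^*_\psi\,\sigma(g)-g$.

\begin{lemma}\label{lem:extremal}
For every $d>0$ there is an extremal pair with $d(\psi,\sigma)=d$.
\end{lemma}

\begin{proof}
We give a continuous one-parameter family of extremal pairs along which $d(\psi,\sigma)$ approaches both $0$ and $\infty$. We use
\[
\tfrac12R_\psi'=px\psi'-(1-p)(\psi-1)+(2p-1)x,
\]
which vanishes on any interval where $\psi=\chi_\lambda$.

Let $p=0$, so that $\sigma=1/\psi$. For $\psi=1-(x\wedge x_1)$ we have $R_\psi'=2(x_1-x)\le0$ on $[x_1,g]$, so the pair is extremal. At $x_1=0$ we get $d(\psi,\sigma)=0$. Increase $x_1$ up to $g$, where $R_\psi$ is constant, and then increase $\sigma(g)$ to infinity.

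Let $p>0$. For $\lambda_-:=-(1-g)g^{1-1/p}<\lambda\le0$, the function $\psi=\chi_\lambda$ is positive and decreasing, so the pair is extremal by \eqref{eq:sigma}. As $\lambda\downarrow\lambda_-$ we have $\sigma(g)\to\infty$, because $\chi_{\lambda_-}(g)=0$. Since $R_\psi^*\ge q(g)>0$, also $d(\psi,\sigma)\to\infty$. It remains to continue the family from $\lambda=0$ towards $d(\psi,\sigma)=0$.

\emph{Case $p\in\{1/2,1\}$.} Keep $\psi=\chi_\lambda$, and let $\lambda\uparrow1$ if $p=1/2$, or $\lambda\uparrow\infty$ if $p=1$. The function $\psi$ stays decreasing, and $2d(\psi,\sigma)\le\sigma(g)-\sigma(0)\to0$.

\emph{Case $1/2<p<1$.} For $x_0\in[0,g]$, take $\lambda=x_0^{2-1/p}/(2(1-p))$ and $\psi=\chi_\lambda(x\vee x_0)$. On $(x_0,g]$ we have $\psi'\le-1+1/(2p)<0$, so $\sigma'>0$. On $[0,x_0]$, $\sigma$ is constant and $R_\psi'=(2p-1)(2x-x_0)$, so $R_\psi\le R_\psi(0)=R_\psi(x_0)$. The pair is thus extremal, and $d(\psi,\sigma)=0$ when $x_0=g$.

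\emph{Case $0<p<1/2$.} For $\lambda>0$, $\chi_\lambda$ is strictly convex with $\chi_\lambda'(0)=-1$. So the integral in \eqref{eq:sigma}, computed for $\chi_\lambda$, is positive near $0$ and has at most one zero in $(0,g]$. This zero is simple, and $\chi_\lambda'>0$ there. Call it $x_1$, with $x_1=g$ if there is none. Then $x_1$ is continuous in $\lambda\ge0$. Take $\psi=\chi_\lambda(x\wedge x_1)$. We have $\sigma'>0$ on $(0,x_1)$. On $(x_1,g)$ we have $\sigma'=0$ and
\[
\tfrac12R'_\psi=-px_1\chi_\lambda'(x_1)+(2p-1)(x-x_1)<0,
\]
so the pair is extremal. For fixed $x>0$, Fatou's lemma gives
\[
\liminf_{\lambda\to\infty}\int_0^1\frac{\chi_\lambda(x)}{\chi_\lambda(xu^p)}\dd u\ge\int_0^1u^{p-1}\dd u>1 .
\]
By the first identity in \eqref{eq:sigma}, $x_1<x$ for large $\lambda$. Hence $x_1\to0$, and $2d(\psi,\sigma)\le q(x_1)/(1-g)\to0$.
\end{proof}

\begin{proposition}\label{prop:J}
Formula \eqref{eq:J} holds at every interior point, with a maximizer of the form \eqref{eq:family}.
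\end{proposition}

\begin{proof}
For $c=eR^*_\psi/(g+d)$, the number $\Phi(\psi,c)$ is the right side of \eqref{eq:J} evaluated at $\psi$. By Lemma \ref{lem:test}, it suffices to find one $\psi$ and one path of cost $\Phi(\psi,c)$. Take the pair of Lemma \ref{lem:extremal} and this value of $c$. Then $z=TR_\psi^*/(g+d)$, so $\tau:=z\sigma/2$ satisfies $\tau(g)=T$. Define
\[
\sg(t)=\sup\{x\in[0,g]:\tau(x)\le t\}\quad(\sup\emptyset=0),\qquad\sd(t)=\frac1z\int_0^tq(\sg(s))\dd s.
\]
Since $\sd(\tau(x))=\frac12\int_{[0,x]}q\dd\sigma$, the path ends at $(g,d)$, and \eqref{eq:ibp} reads
\begin{equation}\label{eq:eopt}
\tau(x)-x-\sd(\tau(x))=\tau(x)A(x)/z .
\end{equation}
Therefore $\se(t)=tA(\sg(t))/z$. This also holds while $\sg$ waits at $0$, or at $g$ when $p=0$, since both sides then have slope $1-q/z=A/z$. The path thus lies in $\mathcal X_T$.

By \eqref{eq:eopt}, when the gel passes through $x$, continuously or during a jump, we have $\theta=\sigma(x)\psi(x)=1-px\sigma'(x)\psi(x)$. During a jump $\sigma'=0$, so $\theta=1$ and $S$ does not change. Where $\sg$ increases continuously, $a=2/(z\sigma'(\sg))$, so \eqref{eq:equality} holds with $b=2p\sg\,\psi(\sg)/z$. Where $\sg$ waits, \eqref{eq:equality} holds with $a=b=0$. The computation in Lemma \ref{lem:test} is therefore exact for this path.
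\end{proof}

\section{The large deviation principle}\label{sec:ldp}

Here the model has parameter $p_n$, while $q$, $w$ and $I_T$ refer to $p=\lim p_n$. Since $\mathcal X_T$ is compact, it suffices to prove for each $x\in\mathcal X_T$ that
\begin{equation}\label{eq:local}
\inf_{U\ni x}\limsup_n\frac1n\ln\PP(X_n\in U)\le-I_T(x)\le\inf_{U\ni x}\liminf_n\frac1n\ln\PP(X_n\in U),
\end{equation}
where $U$ ranges over open sets. This also shows that $I_T$ is non-negative and lower semicontinuous \cite[Theorem 4.1.11]{DZ}.

Both bounds use the following count. Give weight $w_1$ to a discard, $w_2$ to a merge and $w_3B_1(k)$ to a freeze of size $k$. The words of length $r=O(n)$ with $j$ discards and $b$ freezes, of total size $s\le n$, have total weight
\begin{equation}\label{eq:block}
\frac{r!\ w_1^j\,w_2^{r-j-b}\,w_3^b}{j!\,(r-j-b)!\,b!}\,B_1^{*b}(s)=\exp\Big(-rF\Big(w;\frac sr,\frac jr,\frac br\Big)+O(\ln n)\Big).
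\end{equation}
Here $1\le b\le s$ or $b=s=0$. We used Stirling's formula and the Borel--Tanner formula $B_1^{*b}(s)=b\,s^{s-b-1}\mathrm e^{-s}/(s-b)!$.

\subsection{Proof of the upper bound}

Let $x=(\sg,\sd)$ and $\eta\in(0,1)$. Choose a partition $0=t_0<\dots<t_l=T$ of mesh at most $\eta$ whose inner points are continuity points of $\sg$. Let $a_i$ and $\delta_i$ be the difference quotients of $\sg$ and $\sd$ on $[t_{i-1},t_i]$. For $\rho<\eta$, take a neighbourhood $U$ of $x$ on which the values at all the $t_i$ are within $\rho$ of those of $x$.

Consider a record compatible with $X_n\in U$, with $n$ large, and the block of steps $\lfloor nt_{i-1}\rfloor<m\le\lfloor nt_i\rfloor$. There $G/n\le\sg(t_i)+\eta$. Also $E/n\le\se(t_{i-1})+4\eta$, because $E$ increases by at most one per step. So the weights \eqref{eq:weights} are at most the constant weights given by
\[
w^i=w\big(\sg(t_i),\se(t_{i-1})\big)+10\eta\,(1,1,1),
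\]
except for freezes of size larger than $\eta n$. There are at most $1/\eta$ of these, and each exceeds its constant weight by a factor at most $1/\eta$.

The counts $(j,b,s)$ of all the blocks take polynomially many values. By Proposition \ref{prop:product}, \eqref{eq:block} and (L1), letting $n\to\infty$ and then $\rho\to0$, the left side of \eqref{eq:local} is at most
\[
-\Lambda(\sg(T),\se(T))-\sum_i(t_i-t_{i-1})\,L(w^i;a_i,\delta_i).
\]
Let $\eta\to0$ along a sequence. At every $t$ where $\sg$ and $\sd$ are differentiable, the data $(w^i;a_i,\delta_i)$ of the cell containing $t$ converge to $(w(\sg(t),\se(t));\sg'(t),\sd'(t))$. Fatou's lemma and (L1) give the upper bound.

\subsection{Proof of the lower bound}

By Lemma \ref{lem:approx} we may assume that $x$ is regular. Split $[t_0,T]$ into cells of length at most $\eta$ on which $x$ is affine. On cell $i$, of length $h_i$, let $(a_i,\delta_i)$ be the slopes, $w^i$ the value of $w(\sg,\se)$ at the left endpoint, and $b_i$ a minimizer of $F(w^i;a_i,\delta_i,\cdot)$. We sum over the following words.

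The first $\lfloor nt_0\rfloor$ steps are merges. Their weight is $\exp\big(n\int_0^{t_0}\ln(2t)\dd t+o(n)\big)$, and $L=-\ln(2t)$ on $(0,t_0)$. The next step is a freeze of size $\lfloor n\sg(t_0)\rfloor$. By \eqref{eq:weights}, a freeze of size of order $n$ has weight at least of order $n^{-3/2}$, whatever $p_n$ is.

For the block corresponding to cell $i$, fix feasible counts $(j,b,s)$ within $O(1)$ of $nh_i(\delta_i,b_i,a_i)$, and allow every word with these counts. If $a_i=0$, take $b=s=0$. If $a_i>0=b_i$, take $b=1$; this single freeze costs only a polynomial factor. If $b_i>0$, then necessarily $p>0$.

Along these words, $(G,E)/n$ stays in each block within $O(\eta)+o(1)$ of the value of $(\sg,\se)$ at the left endpoint of the cell. For $\eta$ small and $n$ large, the words are thus admissible, end with $E<V$, and put $X_n$ in any prescribed neighbourhood of $x$. Apart from the single freezes just mentioned, each weight in block $i$ is at least $1-O(\eta)$ times the constant weight given by $w^i$. By \eqref{eq:block}, (L3) and Proposition \ref{prop:product}, the total probability of these words is at least $\exp(-nI_T(x)-O(\eta)n-o(n))$. Letting $\eta\to0$ completes the proof of \eqref{eq:local}.

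\subsection{Proofs of Theorems \ref{thm:ldp} and \ref{thm:fixed} and of Corollary \ref{cor:fluid}}

The large deviation principle is now proved. Evaluation at $T$ is continuous, so $X_n(T)$ satisfies the principle with good rate function $J_T$. Theorem \ref{thm:fixed} follows from Proposition \ref{prop:J} in the interior. On the boundary it follows from lower semicontinuity and Lemma \ref{lem:approx}, since regular paths end at interior points.

Suppose that Corollary \ref{cor:fluid} fails. By compactness, there is then a sequence $p_n\to p$ along which the probability in its statement does not decay exponentially. By Proposition \ref{prop:zero}, for each fixed $t$, the probability that $X_n(t)$ is at distance more than a given $\eta>0$ from $(g_p(t),d_p(t))$ decays exponentially. The processes $G(m)/n$ and $(m-D(m))/n$ are non-decreasing with values in $[0,1]$. Their limits $g_p(t)$ and $t-d_p(t)\ge g_p(t)$ are continuous and tend to $1$ at infinity. So finitely many times control the uniform distance on $[0,\infty)$. By the same monotonicity, the pointwise convergence $(g_{p_n},d_{p_n})\to(g_p,d_p)$ is uniform. This is a contradiction, and the corollary holds.

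Finally, the corollary shows that each $x\ne(g_p,d_p)$ has a neighbourhood of exponentially small probability, so $I_T(x)>0$. A good rate function attains its infimum $0$, so $I_T(g_p,d_p)=0$. \qed

\section{A continuous version of the model and the critical window}\label{sec:poisson}

From now on $p\in(0,1]$ is fixed, and $v(t)=1-g_p(t)$. We use the following properties of the fluid limit, from \cite[Section 3.1]{HV}. For $t>1/2$,
\begin{equation}\label{eq:fluid}
2tv<1,\qquad g_p'=\frac{2pg_pv}{1-2tv},\qquad d_p'=q(g_p),\qquad\text{and}\qquad g_p'(1/2^+)=2(1+p).
\end{equation}
Thus at $t_\varepsilon=1/2+\varepsilon$ we have $g_p=O(\varepsilon)$ and $1-2tv\sim2p\varepsilon$ as $\varepsilon\downarrow0$.

\subsection{Poissonization}

Perform the steps at the jump times of an independent Poisson process $\Pi$ of rate $n$, and write $\hat G(t)=G(\Pi(t))$, and so on. Let $(\mathcal H_t)$ be the filtration generated by $\hat G$ alone. Set
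\[
\mathsf k(v,t)=\begin{cases}v-tv^2&\text{if }2tv\le1,\\1/(4t)&\text{if }2tv\ge1,\end{cases}\qquad\mathsf s(v,t)=tv^2\wedge\frac1{4t}.
\]
The function $\mathsf k$ is non-decreasing in $v$.

\begin{lemma}\label{lem:gas}
Uniformly in $t\in[0,1]$, on the event $\hat V(t)\ge n/4$ and with deterministic error bounds,
\[
\EE[\hat K(t)\,|\,\mathcal H_t]=n\,\mathsf k(\hat V(t)/n,t)+o(\sqrt n),\qquad\Var(\hat K(t)\,|\,\mathcal H_t)=n\,\mathsf s(\hat V(t)/n,t)+o(n).
\]
\end{lemma}

\begin{proof}
A pair is accepted at rate $2/(n-1)$ if it has no frozen vertex, and at rate $2p/(n-1)$ if it has exactly one. The density of a history of accepted edges on $[0,t]$ is the product of their rates, multiplied by $\exp(-n\int_0^t(1-q_n(\hat G)))$. Fix the edges lying in the gel at time $t$, together with their times. They determine $\hat G$ on $[0,t]$. The other edges form an arbitrary forest on the $V=\hat V(t)$ remaining vertices, with arbitrary times in $[0,t]$. Integrating over these times gives
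\[
\PP(\hat E(t)=E\,|\,\mathcal H_t)\ \propto\ W(V,E)\,u^E,\qquad u=\frac{2t}{n-1}.
\]
This is the law known as the arboreal gas. By passing to subsequences, we may assume that $(uV-1)V^{1/3}$ has a limit in $[-\infty,\infty]$.

Suppose that the limit is $-\infty$, and let $\mu=uV^2/2=nt(V/n)^2+O(1)$. Write $W(V,E)u^E=\rho(E)\mu^E/E!$. By \eqref{eq:crude}, $\rho\le1$. By \eqref{eq:Brit}, on the window $|E-\mu|\le n^{3/5}$ the function $\rho$ is $1+o(1)$ times a constant which is at least $1/n$. The Poisson law of mean $\mu$ gives superpolynomially small mass to the complement of the window. Hence so does the law of $E$, and on the window this law has density $1+o(1)$ with respect to the Poisson law. So $E$ has mean $\mu+o(\sqrt n)$ and variance $\mu+o(n)$, as claimed.

Otherwise, let $\nu=1/(2u)$, which is of order $n$. The law of $K$ is proportional to $\tilde\rho(K)\nu^K/K!$, where $\tilde\rho(K)=W(V,V-K)\,2^KK!/V^V$. By \eqref{eq:crude}, $\tilde\rho=O(\sqrt n)$. On the window $|K-\nu|\le n^{3/5}$ we have $\omega=(uV-1)V^{1/3}/(uV)+o(1)$. The last two cases of \eqref{eq:Brit} show that $\tilde\rho$ is there $1+o(1)$ times a constant which is at least $n^{-2}$. As before, $K$ has mean $\nu+o(\sqrt n)$ and variance $\nu+o(n)$. Finally $2tV/n\ge1-O(n^{-1/3})$ in this case, and $1/(4t)-(v-tv^2)=(1-2tv)^2/(4t)$. So $n\mathsf k=\nu+O(n^{1/3})$ and $n\mathsf s=\nu+o(n)$.
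\end{proof}

\subsection{The error at the exit of the critical window}

\begin{proposition}\label{prop:window}
There is $C=C(p)$ such that, for $\varepsilon$ small enough and then $n$ large enough, with probability at least $1-C\varepsilon^{1/3}$,
\[
|G(\lfloor nt_\varepsilon\rfloor)-ng_p(t_\varepsilon)|\le C\varepsilon^{-2/3}\sqrt n,\qquad|D(\lfloor nt_\varepsilon\rfloor)-nd_p(t_\varepsilon)|\le C\varepsilon^{1/3}\sqrt n .
\]
\end{proposition}

\begin{proof}
Each accepted edge lowers $K$ by one. Hence
\[
N(t)=\hat K(t)-n+n\int_0^t(1-q_n(\hat G(s)))\dd s
\]
is a martingale with $\EE N(t)^2\le nt$. Its projection $M(t)=\EE[N(t)\,|\,\mathcal H_t]$ is an $(\mathcal H_t)$-martingale. It is right-continuous, because the conditional mean of $\hat K(t)$ is a function of $(\hat V(t),t)$ continuous in $t$. At $t=t_{2\varepsilon}$, Lemma \ref{lem:gas} and Corollary \ref{cor:fluid} give
\[
\EE M(t)^2=\EE N(t)^2-\EE\Var(\hat K(t)\,|\,\mathcal H_t)\le nt(1-v(t)^2)+o(n)=O(\varepsilon n).
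\]
The martingale $\hat D(t)-n\int_0^tq_n(\hat G)$ also has variance $O(\varepsilon n)$ at time $t_{2\varepsilon}$. By Doob's inequality, with probability $1-O(\varepsilon^{1/3})$ both this martingale and $M$ are bounded by $\varepsilon^{1/3}\sqrt n$ on $[0,t_{2\varepsilon}]$, and $\hat V\ge n-\Pi\ge n/4$ there. We work on this event.

Define
\[
\Delta(t)=\mathsf k(\hat V(t)/n,t)-\mathsf k(v(t),t),\qquad U(t)=\int_0^t\big(q(\hat G(s)/n)-q(g_p(s))\big)\dd s .
\]
Since $\mathsf k(v(t),t)=1-t+d_p(t)$, Lemma \ref{lem:gas} and \eqref{eq:fluid} yield $\Delta-U=M/n+o(n^{-1/2})$. So $|\Delta-U|\le r:=2\varepsilon^{1/3}n^{-1/2}$ on $[0,t_{2\varepsilon}]$. The monotonicity of $q$ and $\mathsf k$ gives $U'\Delta\le0$. Thus $U'\le0$ whenever $U>r$, and $U'\ge0$ whenever $U<-r$. It follows that $|U|\le r$ and $|\Delta|\le2r$, and therefore $|\hat D/n-d_p|\le2r$.

Consider the times $t^\pm=t_\varepsilon\pm\varepsilon^{-1/3}n^{-1/2}$. Near $(v(t_\varepsilon),t_\varepsilon)$ we have $\partial_v\mathsf k\ge p\varepsilon$. Since $\mathsf k$ is monotone in $v$, for large $n$ we obtain
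\[
|\hat G(t^\pm)/n-g_p(t^\pm)|\le2r/(p\varepsilon).
\]
By Chebyshev's inequality, $\Pi(t^-)\le\lfloor nt_\varepsilon\rfloor\le\Pi(t^+)$ with probability $1-O(\varepsilon^{2/3})$. Between $t^-$ and $t^+$, $g_p$ varies by $O(\varepsilon^{-1/3}n^{-1/2})$ and $d_p$ by $O(\varepsilon^{2/3}n^{-1/2})$. The monotonicity of $G$ and $D$ concludes the proof.
\end{proof}

\section{Fluctuations in the supercritical phase}\label{sec:clt}

Here $(g,e)=(G(m),E(m))/n$ denotes the current state, and $v=1-g$, $\theta=2e/v$, $\beta=2pgv$.

\subsection{Conditional jumps}

\begin{lemma}\label{lem:step}
Uniformly for $(g,e)$ in a compact subset of $\{0<g<1,\ 0<\theta<1\}$, and given the record so far, the next step is a discard with probability $q(g)+O(1/n)$, a merge with probability $v^2+O(1/n)$, and a freeze of size $k\ge1$ with probability $B_\theta(k)(\beta+O(k^3/n))$.
\end{lemma}

\begin{proof}
Let $(S_j)$ be a random walk with step law $\mu_\theta$. The mean step is $\bar m=V/K$. The expected number of vertices in trees of size $k$ is
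\[
VB_\theta(k)\,\PP(S_{K-1}=V-k)/\PP(S_K=V).
\]
Let $\varphi$ be the characteristic function of the centered step. Uniformly on the compact set and for $|u|\le\pi$, we have $|\varphi(u)|\le\exp(-cu^2)$, $\varphi(u)=1+O(u^2)$ and $\operatorname{Im}\varphi(u)=O(|u|^3)$. By the local limit theorem, $\PP(S_K=V)$ is of order $n^{-1/2}$. Fourier inversion gives
\[
\PP(S_{K-1}=V-k)-\PP(S_K=V)=\frac1{2\pi}\int_{-\pi}^\pi\varphi(u)^{K-1}\big(\mathrm iu(k-\bar m)+O(k^2u^2)\big)\dd u=O(k^2n^{-3/2}).
\]
For the linear term we used that only the imaginary part of $\varphi^{K-1}$ contributes, and that $|\operatorname{Im}\varphi^{K-1}|\le K|\varphi|^{K-2}|\operatorname{Im}\varphi|$. The ratio above is thus $1+O(k^2/n)$. Multiplying by $(k-1+2pG)/(n(n-1))$ gives the probability of a freeze of size $k$. The probability of a merge follows from $q(g)+\beta+v^2=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}

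At time $t=m/n$, define
\[
y=\frac e{v^2}-t,\qquad z=g^{1/p}\Big(\frac e{v^2}-f_p(g)\Big)=\frac{g^{1/p}e}{v^2}-\int_0^g\frac{x^{1/p-1}\dd x}{2p(1-x)} .
\]
Both vanish along the fluid limit. We have $v^2y=-(D/n-d_p)-(1-2tv)(g-g_p)+O((g-g_p)^2)$ and $z=g^{1/p}(y+t-f_p(g))$. Hence, by Proposition \ref{prop:window}, for large $n$,
\begin{equation}\label{eq:init}
\sqrt n\,(|y|+|z|)=O(\varepsilon^{1/3})\quad\text{at step $\lfloor nt_\varepsilon\rfloor$, with probability }1-O(\varepsilon^{1/3}).
\end{equation}

Fix $\varepsilon$. By Corollary \ref{cor:fluid} and \eqref{eq:fluid}, with probability tending to one the state stays, during $[t_\varepsilon,T]$, in a compact set as in Lemma \ref{lem:step}. Stop the process when it leaves this set. Away from the set, modify the functions $y,z$ so that they have bounded second derivatives. Let $k$ be the size frozen at the next step, with $k=0$ if nothing freezes. By Taylor's formula,
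\[
n\,\Delta y=\xi+O\big((1+k^2)/n\big),\qquad n\,\Delta z=g^{1/p}(\xi-\zeta)+O\big((1+k^2)/n\big),
\]
where
\[
\xi=\frac{\mathbf 1_{\rm merge}+\mathbf 1_{\rm freeze}\,(1-k(1-\theta))}{v^2}-1,\qquad\zeta=\frac{k(1-\theta)}\beta-1 .
\]
Put $s=\theta/(1-\theta)$. By Lemma \ref{lem:step}, the conditional moments of $k$ of every order are bounded. Up to errors $O(1/n)$, $\xi$ and $\zeta$ are conditionally centered, with
\[
\Var\xi=\frac1{v^2}+\frac{\beta s}{v^4}-1,\qquad\Cov(\xi,\zeta)=-1-\frac s{v^2},\qquad\Var\zeta=\frac{1+s}\beta-1 .
\]
The total drift of $\sqrt n(y,z)$ on $[t_\varepsilon,T]$ is therefore $O(n^{-1/2})$. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, the increments of $\sqrt n(y,z)$ after $t_\varepsilon$ converge to a continuous centered Gaussian process with independent increments. The entries of its covariance matrix have derivatives
\[
\frac1{v^2}+\frac{\beta s}{v^4}-1,\qquad g^{1/p}\Big(\frac{1+s}{v^2}+\frac{\beta s}{v^4}\Big),\qquad g^{2/p}\Big(\frac{1+2s}{v^2}+\frac{\beta s}{v^4}+\frac{1+s}\beta\Big),
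\]
evaluated along the fluid limit. There $\theta=2tv$, and \eqref{eq:fluid} gives
\[
g'=\beta(1+s),\qquad(t/v^2)'=v^{-2}+\beta sv^{-4},\qquad t\,(g^{1/p})'=s\,g^{1/p}.
\]
So the three expressions above are the derivatives of those in \eqref{eq:cov}, which vanish at $t=1/2$. The limit of the increments is thus distributed as $(Y-Y_{t_\varepsilon},Z-Z_{t_\varepsilon})$.

Let $\varepsilon\to0$. By \eqref{eq:init} and \cite[Theorem 3.2]{Bi}, $\sqrt n(y,z)$ converges in distribution to $(Y,Z)$ on $[t_0,T]$. Finally,
\[
f_p(g)=t+y-g^{-1/p}z,\qquad D/n=t-g-(t+y)(1-g)^2,
\]
and linearizing these identities around the fluid limit gives the theorem. \qed

\section{Concluding remarks and open questions}

$\bullet$ \textbf{Fluctuations for $p=0$.} Theorems \ref{thm:ldp} and \ref{thm:fixed} and Corollary \ref{cor:fluid} cover $p=0$, but Theorem \ref{thm:clt} does not. The variance of $\mathcal G_t$ diverges as $p\downarrow0$, and the results of \cite{Vi} in the critical window point to fluctuations of order $n^{2/3}$ for the gel at $p=0$.

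\medskip\noindent
$\bullet$ \textbf{The final graph.} The other questions of \cite[Section 7]{HV}, on the total gelation time for $p=0$ and on the number and sizes of the unicycles, are not addressed here.

\end{document}
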